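\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}_+}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of tangential touch]{A short proof of tangential touch for the fully nonlinear Alt-Phillips problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Yu proved that, for $\gamma\in(1,2)$, the free boundary in the fully nonlinear Alt-Phillips problem meets a flat fixed boundary with zero data tangentially. We give a short proof based on the maximum principle.

The proof needs no monotonicity formula, no homogeneous solutions and no induction on the dimension. It also shows that the operator need not be convex.
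\end{abstract}

\maketitle

\section{Introduction}

This note is about the contact between the free and the fixed boundary in the \textit{fully nonlinear Alt-Phillips problem}. Write $x=(x',x_n)$ for points of $\R^n$, and let $B_r^+=B_r\cap\{x_n>0\}$ and $B_r^0=B_r\cap\{x_n=0\}$. Given $\gamma\in(1,2)$, we consider viscosity solutions $u\in C(B_1^+\cup B_1^0)$ of
\begin{equation}\label{ap}
\begin{cases}
F(D^2u)=\gamma u^{\gamma-1} &\text{in } B_1^+,\\
u\ge0 &\text{in } B_1^+,\\
u=0 &\text{on } B_1^0.
\end{cases}
\end{equation}
The usual factor $\chi_{\{u>0\}}$ is redundant because $\gamma>1$. We assume that there are a constant $\Lambda\ge1$, a modulus of continuity $\omega$ and a symmetric matrix $A$ such that
\begin{equation}\label{hyp}
\begin{cases}
\Lambda^{-1}\|P\|\le F(M+P)-F(M)\le\Lambda\|P\|,\\
|F(M)-\tr(AM)|\le\omega(\|M\|)\,\|M\|
\end{cases}
\end{equation}
for all symmetric matrices $M$ and $P$ with $P\geq0$. The \textit{free boundary} is
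$$
\Gamma(u):=\partial\{u>0\}\cap B_1^+,
$$
and the \textit{fixed boundary} is $B_1^0$.

\medskip

For the Laplacian, the equation goes back to Phillips \cite{P} and Alt-Phillips \cite{AP}. Tangential touch is known for the obstacle problem ($\gamma=1$), see Shahgholian-Uraltseva \cite{SU}, and for Bernoulli problems ($\gamma=0$), see \cite{KKS,CS}. Bazarganzadeh-Lindgren \cite{BL} obtained it for planar minimizers with $\gamma\in(0,1)$.

For fully nonlinear operators, the case $\gamma=1$ is due to Indrei-Minne \cite{IM} and Indrei \cite{I}. In the range $\gamma\in(1,2)$, the interior theory was developed by Wu-Yu \cite{WuY}, and tangential touch was established by Wang-Yu \cite{WaY}. To our knowledge, theirs is the only earlier proof.

\medskip

We give a shorter proof of their theorem, in the following form.

\begin{theorem}\label{mt}
Let $\gamma\in(1,2)$. There is a modulus of continuity $\sigma$, depending only on $n$, $\gamma$, $\Lambda$ and $\omega$, with the following property. If $F$ satisfies \eqref{hyp} and $u$ solves \eqref{ap} with $0\in\overline{\Gamma(u)}$, then
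$$
\Gamma(u)\subset\{x:\ x_n\le\sigma(|x|)\,|x|\}.
$$
\end{theorem}

Constants that depend only on $n,\gamma,\Lambda,\omega$ are called \textit{universal}. In particular, they do not depend on $\sup u$.

In \cite{WaY} the operator is uniformly elliptic, convex and $C^1$, with $F(0)=0$ and $|DF(M)-DF(0)|\le\omega(|M|)$. Integrating $DF$ along the segment from $0$ to $M$ gives \eqref{hyp} with $A=DF(0)$. Thus Theorem \ref{mt} contains \cite[Theorem 1.1]{WaY}.

\medskip

As in \cite{SU,IM,WaY}, a blow-up reduces the theorem to a growth estimate and a classification of solutions in a half-space. Both become simpler.

In \cite{WaY}, the classification begins with a blow-down, which is homogeneous by the Weiss formula. Homogeneous solutions are shown to increase in $x_n$ by induction on the dimension, a second blow-up at boundary points, and a maximum principle for a power of $u$. They are then shown to be one-dimensional, and this is transferred back to the original solution. Here we observe that \emph{every} solution of polynomial growth increases in $x_n$, by one reflection. We then enlarge the set of directions of monotonicity for all solutions at once. The solutions form a compact family that is invariant under scaling, and this takes the place of homogeneity.

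The growth estimate is obtained in \cite{WaY} by contradiction, using $C^{2,\alpha}$ estimates up to the boundary. Here it follows directly from the weak Harnack inequality applied to the truncations $\min\{u,t\}$.

Several ingredients are borrowed. The reflection is the method of moving planes, see \cite{D,BCN} for half-spaces. Proving one-dimensional symmetry by opening a cone of directions is a known technique, see \cite{BHM}, and it is used for homogeneous solutions in \cite[Lemma 4.4]{WaY}. Our Lemmas \ref{strict} and \ref{improve} are global variants of \cite[Lemmas 2.8 and 2.7]{WaY}, and the barrier in Lemma \ref{improve} is a reduced form of the one used there. The nondegeneracy argument is that of Caffarelli \cite{C}, as adapted in \cite[Lemma 3.4]{WaY}. Deriving a priori bounds from the two estimates in Lemma \ref{harnack} is an idea of Sirakov \cite{S2}. No result of \cite{WaY} is used.

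\medskip

Section 2 recalls the linear estimates we need and proves two lemmas on the linearized equation. Growth and nondegeneracy are treated in Section 3, and global solutions in Section 4. Theorem \ref{mt} is proved in Section 5.

\section{Preliminaries}

Throughout, we set
$$
f(t):=\gamma t^{\gamma-1},\qquad \beta:=\frac{2}{2-\gamma}>2,\qquad \mu:=\beta(\beta+n-2).
$$
Then $\beta(\gamma-1)=\beta-2$ and $\Delta|x|^\beta=\mu|x|^{\beta-2}$. We write $\R^n_+=\{x_n>0\}$ and $\Sp=\partial B_1\cap\R^n_+$.

\subsection{Fully nonlinear operators}
Let $\M^\pm$ be the Pucci operators with ellipticity constants $1/(n\Lambda)$ and $\Lambda$. By \eqref{hyp},
$$
\M^-\le F\le\M^+\qquad\text{and}\qquad \Lambda^{-1}I\le A\le\Lambda I.
$$
We use the interior H\"older estimate and the stability of viscosity solutions \cite[Propositions 4.10 and 2.9]{CC}. We also use the boundary forms of the weak Harnack inequality and of the local maximum principle.

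\begin{lemma}[{\cite[Theorems 1.2 and 1.3]{S1}}]\label{harnack}
Let $w\in C(B_2^+\cup B_2^0)$ be nonnegative. There are $\varepsilon,C>0$, depending only on $n$ and $\Lambda$, such that the following holds.
\begin{enumerate}
\item[(a)] If $\M^-(D^2w)\le k$ in $B_2^+$ for a constant $k\ge0$, then
$$
\Big(\int_{B_{3/2}^+}\Big(\frac{w}{x_n}\Big)^{\varepsilon}\Big)^{1/\varepsilon}\le C\Big(\inf_{B_1^+}\frac{w}{x_n}+k\Big).
$$
\item[(b)] If $\M^+(D^2w)\ge0$ in $B_2^+$ and $w=0$ on $B_2^0$, then for each $p>0$
$$
\sup_{B_1^+}\frac{w}{x_n}\le C(n,\Lambda,p)\Big(\int_{B_{3/2}^+}w^p\Big)^{1/p}.
$$
\end{enumerate}
\end{lemma}

\subsection{Rescaled solutions}
If $u$ solves \eqref{ap} and $r>0$, then
$$
u_r(x):=r^{-\beta}u(rx)
$$
solves the same problem in $B_{1/r}^+$ for the operator $F_r(M):=r^{2-\beta}F(r^{\beta-2}M)$. This operator has the same ellipticity constant as $F$, and
\begin{equation}\label{flat}
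|F_r(M)-\tr(AM)|\le\omega(r^{\beta-2}\|M\|)\,\|M\|.
\end{equation}

\subsection{Tools for the Laplacian}
Up to a linear change of variables, blow-ups will belong to the following class.

\begin{definition}
For $K>0$, let $\G_K$ be the set of $u\in C^2(\R^n_+)\cap C(\overline{\R^n_+})$ such that
$$
\Delta u=f(u)\qquad\text{and}\qquad 0\le u\le Kx_n|x|^{\beta-1}\qquad\text{in }\R^n_+.
$$
\end{definition}

The class $\G_K$ is invariant under $u\mapsto u_r$. After odd reflection across $\{x_n=0\}$, its elements and their Laplacians are uniformly bounded on each ball. By the interior estimates for the Poisson equation, $\G_K$ is therefore compact in $C^1_{\rm loc}(\overline{\R^n_+})$. In particular, the gradients are uniformly bounded on $\Sp$, and scaling gives
\begin{equation}\label{grad}
|\nabla u(x)|\le C(n,\gamma,K)\,|x|^{\beta-1}\qquad\text{for } u\in\G_K.
\end{equation}
Each $u\in\G_K$ is smooth in $\{u>0\}$, and any directional derivative $w=\partial_eu$ satisfies
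\begin{equation}\label{lin}
\Delta w=f'(u)\,w\qquad\text{in }\{u>0\}.
\end{equation}

We first note that monotonicity is strict in the positive set.

\begin{lemma}\label{strict}
Let $u\in\G_K$ and $e\in\Sp$. If $\partial_eu\ge0$ in $\R^n_+$, then $\partial_eu>0$ in $\{u>0\}$.
\end{lemma}

\begin{proof}
Suppose that $u(x)>0$ and $\partial_eu(x)=0$. By \eqref{lin} and the strong maximum principle, $\partial_eu$ vanishes in the component of $\{u>0\}$ containing $x$. The ray $\{x-te:t\ge0\}$ meets $\{x_n=0\}$, so it contains a first zero of $u$. Up to that point $u$ is constant along the ray, which contradicts $u(x)>0$.
\end{proof}

Next, it is enough to check monotonicity where $u$ is comparable to $|x|^\beta$.

\begin{lemma}\label{improve}
Define $\eta>0$ by $f'(\eta)=\mu$. Let $u\in\G_K$ and $e\in\Sp$. If $\partial_eu\ge0$ in $\R^n_+\cap\{u\ge\eta|x|^\beta\}$, then $\partial_eu\ge0$ in $\R^n_+$.
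\end{lemma}

\begin{proof}
Let $w=\partial_eu$. Since $u\geq0$ and $e$ points into $\R^n_+$, we have $w\ge0$ at every zero of $u$, including those on $\{x_n=0\}$.

Suppose that $w$ is negative somewhere. By \eqref{grad}, for small $\delta>0$ the function $w+\delta|x|^\beta$ attains a negative minimum over $\overline{\R^n_+}$ at some point $x$. There $w(x)<0$, so $x_n>0$ and $0<u(x)<\eta|x|^\beta$. As $f'$ is decreasing and $\beta(\gamma-2)=-2$, we get $f'(u(x))>\mu|x|^{-2}$. Hence, at $x$,
$$
0\le\Delta\big(w+\delta|x|^\beta\big)=f'(u)\,w+\delta\mu|x|^{\beta-2}\le\frac{\mu}{|x|^2}\big(w+\delta|x|^\beta\big)<0,
$$
a contradiction.
\end{proof}

\section{Growth and nondegeneracy}

In this section, $F$ satisfies \eqref{hyp} and $u$ solves \eqref{ap} with $0\in\overline{\Gamma(u)}$. Thus every open half-ball $B_r^+$ contains a zero of $u$ and a point where $u>0$. The first fact gives the upper bound, and the second gives the lower bound.

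\begin{lemma}[Growth]\label{growth}
There is a universal constant $K$ such that
$$
u(x)\le Kx_n|x|^{\beta-1}\qquad\text{in }B_{1/2}^+.
$$
\end{lemma}

\begin{proof}
Fix $r\in(0,1/2)$ and let $v=u_r$. For $t>0$, the function $w=\min\{v,t\}$ satisfies
$$
\M^-(D^2w)\le f(t)\qquad\text{in }B_2^+.
$$
Indeed, let a test function touch $w$ from below at $x$. If $v(x)\le t$, it also touches $v$, and $f(v(x))\le f(t)$. If $v(x)>t$, it has a local maximum at $x$.

Since $w$ has a zero in $B_1^+$, and $w/x_n\ge t/2$ in $\{v>t\}\cap B_{3/2}^+$, Lemma \ref{harnack}(a) gives
$$
t\,\big|\{v>t\}\cap B_{3/2}^+\big|^{1/\varepsilon}\le Ct^{\gamma-1}.
$$
With $p:=(2-\gamma)\varepsilon/2>0$, this reads $|\{v>t\}\cap B_{3/2}^+|\le Ct^{-2p}$. Therefore
$$
\int_{B_{3/2}^+}v^p\le|B_{3/2}^+|+Cp\int_1^\infty t^{-p-1}\,dt\le C.
$$
As $\M^+(D^2v)\ge0$, Lemma \ref{harnack}(b) yields $v\le Kx_n$ in $B_1^+$ with $K$ universal. That is, $u(x)\le Kx_nr^{\beta-1}$ in $B_r^+$. Now let $r\downarrow|x|$.
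\end{proof}

\begin{lemma}[Nondegeneracy]\label{nondeg}
There is a universal constant $c>0$ such that
$$
\sup_{B_r^+}u\ge cr^\beta\qquad\text{for all } r\in(0,1).
$$
\end{lemma}

\begin{proof}
Pick $y\in B_{r/2}^+$ with $u(y)>0$. Let $\Phi(x)=a|x-y|^\beta$, where $a^{2-\gamma}=\gamma/(\Lambda\mu)$. This function is $C^2$ and convex, so
$$
F(D^2\Phi)\le\Lambda\,\Delta\Phi=f(\Phi).
$$
The maximum of $u-\Phi$ over $\overline{B_r^+}$ is positive. It is not attained on $\{x_n=0\}$, where $u=0$. Nor is it attained in $B_r^+$, for there we would have $f(u)\le F(D^2\Phi)\le f(\Phi)<f(u)$. So it is attained at a point with $|x|=r$, where $u>\Phi\ge a(r/2)^\beta$.
\end{proof}

\section{Classification of global solutions}

The goal of this section is the following statement.

\begin{lemma}\label{class}
Every $u\in\G_K$ is a nondecreasing function of $x_n$ alone.
\end{lemma}

We begin with the normal direction.

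\begin{lemma}\label{normal}
Every $u\in\G_K$ satisfies $\partial_{x_n}u\ge0$ in $\R^n_+$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$. On the closure of the strip $S=\{0<x_n<\lambda\}$, define
$$
u^\lambda(x)=u(x',2\lambda-x_n),\qquad \psi(x)=\cos\Big(\frac{x_n}{\lambda}\Big)\prod_{i<n}\cosh\Big(\frac{x_i}{n\lambda}\Big).
$$
There $\psi$ is positive and superharmonic, and it grows exponentially in $|x'|$. For $\delta>0$, the function $z=u-u^\lambda-\delta\psi$ is thus negative on $\partial S$ and for large $|x|$. If it were positive somewhere, it would have a positive interior maximum. At that point $u>u^\lambda$, so $\Delta z\ge f(u)-f(u^\lambda)>0$, which is impossible.

Letting $\delta\to0$ gives $u\le u^\lambda$ in $S$. For $0<s<t$, the choice $\lambda=(s+t)/2$ yields $u(x',s)\le u(x',t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{class}]
Consider the set of directions
$$
E:=\{e\in\Sp:\ \partial_eu\ge0\text{ in }\R^n_+\text{ for all }u\in\G_K\}.
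$$
It is closed in $\Sp$, and it is nonempty by Lemma \ref{normal}. We claim that it is also open.

Let $e\in E$. With $\eta$ from Lemma \ref{improve}, the set
$$
\mathcal K:=\{(u,x)\in\G_K\times\overline{\Sp}:\ u(x)\ge\eta\}
$$
is compact, and the map $(u,x)\mapsto\nabla u(x)$ is continuous on it. By Lemma \ref{strict}, $\partial_eu(x)>0$ on $\mathcal K$. Hence $\partial_{\xi}u(x)>0$ on $\mathcal K$ for all $\xi\in\Sp$ close to $e$.

Fix such a $\xi$ and any $u\in\G_K$. If $x\in\R^n_+$ and $u(x)\ge\eta|x|^\beta$, then $(u_{|x|},x/|x|)\in\mathcal K$, so $\partial_\xi u(x)>0$. Lemma \ref{improve} now gives $\partial_\xi u\ge0$ in $\R^n_+$. Thus $\xi\in E$, and the claim follows.

Since $\Sp$ is connected, $E=\Sp$. By continuity, $\partial_eu\ge0$ also for every $e$ parallel to $\{x_n=0\}$. Using both $e$ and $-e$, we conclude that $\nabla_{x'}u\equiv0$.
\end{proof}

\begin{remark}
Integrating the resulting ODE shows that a nonzero $u\in\G_K$ has the form $\big(\sqrt2\,(x_n-b)^+/\beta\big)^\beta$ with $b\ge0$. The case $b=0$ is the profile found in \cite[Lemma 4.1]{WaY}. We do not need this formula.
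\end{remark}

\section{Proof of Theorem \ref{mt}}

Fix $n,\gamma,\Lambda$ and $\omega$. Let $\sigma_0(r)$ be the supremum of $x_n/|x|$ over all $F$ and $u$ as in the theorem and all $x\in\Gamma(u)\cap B_r$, with $\sup\emptyset=0$. This function is universal, nondecreasing and at most $1$. It suffices to show that $\sigma_0(0^+)=0$, for then $\sigma(r)=\int_1^2\sigma_0(sr)\,ds$ is the required modulus of continuity.

Suppose instead that $\sigma_0(0^+)>\theta>0$. Then there are operators $F_j$ with matrices $A_j$, solutions $u_j$ with $0\in\overline{\Gamma(u_j)}$, and points $x^j\in\Gamma(u_j)$ such that
$$
r_j:=|x^j|\to0\qquad\text{and}\qquad x^j_n\ge\theta r_j.
$$
Let $v_j:=(u_j)_{r_j}$. By Lemmas \ref{growth} and \ref{nondeg}, for large $j$,
\begin{equation}\label{bounds}
0\le v_j\le Kx_n|x|^{\beta-1}\quad\text{in }B^+_{1/(2r_j)},\qquad\quad \sup_{B_\theta^+}v_j\ge c\,\theta^\beta.
\end{equation}
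By the interior H\"older estimate, a subsequence of $v_j$ converges locally uniformly in $\R^n_+$ to a function $v$. The upper bound in \eqref{bounds} makes the convergence locally uniform up to $\{x_n=0\}$. We may also assume that $A_j\to A$ and $x^j/r_j\to y$. Then $A$ is positive definite, $y_n\ge\theta$ and $v(y)=0$.

By \eqref{flat}, the rescaled operators converge locally uniformly to $M\mapsto\tr(AM)$. Stability gives
$$
\tr(AD^2v)=f(v)\qquad\text{in }\R^n_+,
$$
and $v\in C^2(\R^n_+)$ because $f(v)$ is locally H\"older continuous. Write $A=TT^{t}$, where $T$ is upper triangular with positive diagonal. Since $(Tx)_n=T_{nn}x_n$, the function $x\mapsto v(Tx)$ belongs to $\G_{K'}$ for some $K'$. By Lemma \ref{class} it is a nondecreasing function of $x_n$ alone, and hence so is $v$.

As $v(y)=0$, it follows that $v=0$ in $\{0\le x_n\le\theta\}$. Therefore $v_j\to0$ uniformly in $B_\theta^+$, which contradicts the lower bound in \eqref{bounds}. \qed

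\end{document}
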